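\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Dini}{\mathrm{Dini}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A sharp criterion for gradient continuity at the boundary]{A sharp criterion for borderline gradient continuity of fully nonlinear equations at the boundary}
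\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary points at which the gradient of a viscosity solution of $F(x,D^2u)=f\in L(n,1)$ is continuous, in a class of open sets that contains all $C^{1,\Dini}$ domains and all convex domains. The jump of the gradient is bounded from above and from below in terms of the jump of the Dini integral of the flatness of the boundary (see Theorem \ref{main_thm}). In particular, the solutions in a convex domain are all $C^1$ up to the boundary if and only if the Newtonian potential of the mean curvature measure of the boundary is continuous, with the value $+\infty$ allowed. This contains the theorem of Adimurthi and Banerjee for $C^{1,\Dini}$ domains and replaces its sufficient condition by one that is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our goal is to decide exactly where on the boundary the gradient of a viscosity solution of
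\begin{equation}\label{main}
\left\{\begin{array}{ll}
F(x,D^2u)=f & \text{in } \Om,\\
u=g & \text{on } \pa\Om,
\end{array}\right.
\end{equation}
is continuous, when $F$ is uniformly elliptic and $f$ and $g$ have only borderline regularity.

The subject goes back to Stein \cite{St}, who proved that a function with gradient in the Lorentz space $L(n,1)$ is continuous. It follows that $\Delta u\in L(n,1)$ implies $u\in C^1$. Daskalopoulos, Kuusi and Mingione \cite{DKM} extended this implication to fully nonlinear equations with small BMO coefficients, by means of the modified Riesz potential
\begin{equation}\label{riesz}
\int_0^r\Big(\fint_{B_t(x)}|f|^q\Big)^{1/q}dt,\qquad q<n.
\end{equation}
At the boundary, Ma and Wang \cite{MW} proved gradient continuity in $C^{1,\Dini}$ domains under a condition on \eqref{riesz} with $q=n$. The Lorentz case was reached by Adimurthi and Banerjee.

\begin{theorem}[\cite{AB}]\label{thmAB}
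Let $F$ have sufficiently small BMO coefficients, let $f\in L(n,1)$, and let $\pa\Om$ and $g$ be of class $C^{1,\Dini}$. Then the gradient of a solution of \eqref{main} is continuous up to the boundary, with a modulus determined by the data.
\end{theorem}

As a condition on the modulus of continuity of the normal, the Dini condition cannot be relaxed (see \cite{Sa}). For an individual domain, however, it is far from necessary, as convex polygons show. Convexity is not sufficient either: Li and Wang \cite{LW1,LW2} proved that solutions in convex domains are differentiable at every boundary point, and gave examples in which the gradient is discontinuous. One is therefore led to ask for a necessary and sufficient condition that accounts for all these cases.

We give such a condition. Let $\beta(\xi,r)$ be the flatness of $\pa\Om$ in $B_r(\xi)$, in the spirit of Jones \cite{Jo}, and put
\[
J(\xi)=\int_0^1\beta(\xi,r)\,\frac{dr}{r}\in[0,\infty],\qquad \xi\in\pa\Om .
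\]
We work with open sets whose failure to be convex is, up to a Dini error, a small fraction of their failure to be flat. Convex domains and $C^{1,\Dini}$ domains are of this kind. Theorem \ref{main_thm} states that $Du$ is continuous at every point where $J$ is infinite, and that at every other boundary point $x_0$
\begin{equation}\label{intro_jump}
\limsup_{x\to x_0}|Du(x)-Du(x_0)|\ \asymp\ |Du(x_0)-Dg(x_0)|\,\min\Big\{1,\ \limsup_{\xi\to x_0}J(\xi)-J(x_0)\Big\}.
\end{equation}
For positive solutions with $f\le0$ and $g=0$, it follows that $Du$ and $J$ have exactly the same points of discontinuity, whatever the operator. In a convex domain $J$ can be replaced by the Newtonian potential of the mean curvature measure (Theorem \ref{convex_thm}). In a $C^{1,\Dini}$ domain $J$ is finite and continuous, and we recover Theorem \ref{thmAB} together with a modulus of continuity (Theorem \ref{modulus_thm}).

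The proof combines two iterations. Where the boundary is flat we approximate $u$ by affine functions. This is the compactness method of Caffarelli \cite{Ca}, as used in \cite{AB}, except that we let the approximating hyperplane turn from one scale to the next. Elsewhere we compare $u-g$ with a multiple of the distance function. The main point is Lemma \ref{gain}: at each scale the multiple decreases by a relative amount proportional to $\beta$, and increases only in proportion to the defect of convexity. That convexity lowers the slope is the idea behind \cite{LW1,AN}. What we need, and obtain by using all the approximate supporting planes at once, is a version with no further loss of constants and with uniformity in the boundary point. It yields both the continuity at points where $J=\infty$ and the lower bound in \eqref{intro_jump}.

We mention some related results. Differentiability at a single boundary point is known under various exterior conditions \cite{LW1,LW2,LZ,HLZ}, and for borderline data in convex domains \cite{Ku}. Lipschitz bounds and the Hopf lemma under one-sided Dini conditions are in \cite{Sa,LXZ}, the necessity of the Dini condition for the Hopf lemma in convex domains is in \cite{AN}, and growth estimates in $C^1$ domains are in \cite{TL}. The corresponding pointwise assertions in Theorem \ref{main_thm} are variants of these results, and we prove them for completeness. Upper semicontinuity of $|Du|$ at the boundary has recently been studied in \cite{HPS} and, for the torsion function of a convex set, in \cite{BBN}. For divergence form equations, Cianchi and Maz'ya \cite{CM} bound the gradient in convex domains and in domains with curvature in $L(n-1,1)$. We know of no earlier necessary and sufficient condition for the continuity of the gradient of solutions of \eqref{main} in convex domains. We do not characterize arbitrary open sets, for which $J$ alone does not decide the question (Remark \ref{limits}).

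Section \ref{sec2} contains definitions and known results, and Section \ref{sec3} the statements of the theorems. The two boundary iterations are carried out in Section \ref{sec4}. In Section \ref{sec5} we combine them with the interior estimates and prove the theorems.

\section{Preliminaries}\label{sec2}

Throughout, $n\ge2$ and $\Om\subset\RR^n$ is open. We write $S=\pa\Om\cap B_1$, $d(x)=\dist(x,\RR^n\setminus\Om)$ and $B_r^+=B_r\cap\{x_n>0\}$. The letters $\ell$ and $m$ denote affine functions.

\subsection{Fully nonlinear equations}
Fix $0<\lambda\le\Lambda$, and let $\pp^\pm$ be the Pucci operators with these constants. An operator $F(x,M)$, measurable in $x$, is called \emph{elliptic} if $F(x,0)=0$ and
\[
\pp^-(M-M')\le F(x,M)-F(x,M')\le\pp^+(M-M')
\]
for all symmetric matrices $M,M'$.

\begin{definition}
An elliptic operator $F$ has \emph{$\theta$-BMO coefficients on a ball $B$} if there is an elliptic operator $G(M)$, independent of $x$, such that $\fint_B|F(x,M)-G(M)|\,dx\le\theta|M|$ for every $M$.
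\end{definition}

The BMO condition of \cite{AB} implies this one, with $G$ the operator frozen at the centre. (There $F(x,0)$ is a constant, which can be moved into $f$.)

Solutions are $L^q$-viscosity solutions in the sense of \cite{CCKS}. Thus a continuous function $u$ is a subsolution if $u-\varphi$ has no local maximum in any open set where $\varphi\in W^{2,q}_{\rm loc}$ and $F(x,D^2\varphi)\le f-\ve$ a.e.\ for some $\ve>0$. Supersolutions are defined symmetrically. We write $u\in\cS(f)$ if $\pp^+(D^2u)\ge-|f|$ and $\pp^-(D^2u)\le|f|$. If $u$ solves $F(x,D^2u)=f$, then $u-\ell$ solves the same equation and belongs to $\cS(f)$.

As in \cite{AB}, we fix $q\in(q_0,n)$, where $q_0=q_0(n,\lambda,\Lambda)\in[n/2,n)$ is Escauriaza's exponent \cite{Es}. Constants that depend only on $n,\lambda,\Lambda,q$ are \emph{universal}, and $c,C$ are positive universal constants unless we say otherwise. We use the following standard facts.

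\begin{itemize}
\item[(F1)] \cite{Es,CCKS} For $0\le h\in L^q(B_1)$ there is $\phi\in W^{2,q}_{\rm loc}(B_1)\cap C(\overline{B_1})$ with $\pp^+(D^2\phi)=-h$ a.e.\ and $0\le\phi\le C\|h\|_{L^q}$. By the definition of a subsolution, $\pp^+(D^2w)\ge-h$ then implies $\pp^+(D^2(w-\phi))\ge0$.

\item[(F2)] \cite{CC,Es} Functions $w\in\cS(f)$ satisfy interior H\"older estimates in terms of $\sup|w|+\|f\|_{L^q}$.

\item[(F3)] There is a universal $\alpha_1\in(0,1)$ with the following two properties. If $G$ is elliptic, $G(D^2v)=0$ in $B_1$ and $|v|\le1$, then $\|v\|_{C^{1,\alpha_1}(B_{1/2})}\le C$ \cite[Corollary 5.7]{CC}. If $v\in\cS(0)$ in $B_1^+$, $|v|\le1$, and $v$ vanishes continuously on the flat boundary, then $|v-ax_n|\le C|x|^{1+\alpha_1}$ in $B_{1/2}^+$ for some $a\in\RR$ (Krylov's estimate, see \cite[Theorem 1.1]{SS}). We set $\alpha=\alpha_1/2$.

\item[(F4)] Let $0<s<1$ and $E\ge0$. If $\pp^+(D^2w)\ge0$ and $w\le E$ in $B_1^+$, and $w$ is continuous up to the flat boundary and nonpositive there, then $w\le C(s)Ex_n$ in $B_s^+$.

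\item[(F5)] Let $0<s<1$. If $\pp^-(D^2w)\le0$ and $w\ge0$ in $B_1^+$, and $w\ge\mu$ on a ball of radius $t$ contained in $B_s^+$, then $w\ge c(s,t)\mu x_n$ in $B_s^+$.
\end{itemize}
The last two facts follow from the radial barriers $|x-x_1|^{-p}$ with $p$ large, together with the weak Harnack inequality in the case of (F5); see \cite{CC,SS}.

\subsection{Moduli of continuity}
We extend $f$ by zero outside $\Om\cap B_1$ and put
\[
\omega_f(x,r)=r\Big(\fint_{B_r(x)}|f|^q\Big)^{1/q},\qquad e_v(x,r)=\frac1r\inf_\ell\sup_{B_r(x)}|v-\ell|,\qquad \omega=\omega_f+e_g .
\]

\begin{definition}
A function $w(x,r)\ge0$ is \emph{uniformly Dini} on a set $X$ if
\[
\lim_{s\to0}\ \sup_{x\in X}\int_0^sw(x,r)\,\frac{dr}r=0 .
\]
\end{definition}

If $f\in L(n,1)$, then $\omega_f$ is uniformly Dini on $\RR^n$ \cite[Section 3]{DKM}. If $g\in C^{1,\Dini}$, then $e_g$ is uniformly Dini.

The functions $\omega_f$, $e_g$, and the functions $\beta$, $\gamma$ defined below, all satisfy
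\begin{equation}\label{doubling}
w(r)\le2w(r')\quad\text{for } r\le r'\le2r,\qquad\text{and hence}\qquad w(r)\le3\int_r^{2r}w(t)\,\frac{dt}t .
\end{equation}
We define
\[
K_f(t)=\sup_{x\in\RR^n}\int_0^1\min\{1,(t/s)^\alpha\}\,\omega_f(x,s)\,\frac{ds}s .
\]
The functions $K_g$ and $K_\beta$ are defined in the same way from $e_g$ and $\beta$, with the supremum taken over $S$. Each of these functions $K$ is nondecreasing, and $K(t)/t^\alpha$ is nonincreasing. Moreover $K(0+)=0$ when the function under the integral is uniformly Dini.

\begin{lemma}\label{seq}
Let $\eta\in(0,1/2]$ and $r_k=\eta^kR$, and let $w\ge0$ satisfy \eqref{doubling}. If $0\le E_{k+1}\le\eta^\alpha E_k+w(r_k)$ for all $k\ge0$, then
\[
\sum_{j\ge k}E_j\le C(\eta)\Big((r_k/R)^\alpha E_0+\int_0^{2R}\min\{1,(r_k/s)^\alpha\}\,w(s)\,\frac{ds}s\Big).
\]
\end{lemma}

\begin{proof}
We have $E_j\le\eta^{j\alpha}E_0+\sum_{i<j}\eta^{(j-1-i)\alpha}w(r_i)$. After summation over $j\ge k$, the coefficient of $w(r_i)$ is at most $C(\eta)\min\{1,\eta^{(k-i)\alpha}\}$. Now use \eqref{doubling}.
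\end{proof}

\subsection{Geometric structure}

\begin{definition}\label{def_geo}
Let $\xi\in\pa\Om$ and $r>0$. The \emph{flatness} $\beta(\xi,r)$ is the least $b\ge0$ for which some unit vector $\nu$ satisfies
\begin{equation}\label{flatness}
\{x\in B_r(\xi):(x-\xi)\cdot\nu>br\}\ \subset\ \Om\cap B_r(\xi)\ \subset\ \{x:(x-\xi)\cdot\nu>-br\}.
\end{equation}
The \emph{defect of convexity} $\gamma(\xi,r)$ is the least $b\ge0$ such that, for every $\zeta\in B_r(\xi)\setminus\Om$, some unit vector $\nu_\zeta$ satisfies
\[
\Om\cap B_r(\xi)\subset\{x:(x-\zeta)\cdot\nu_\zeta>-br\}.
\]
\end{definition}

The minima are attained because $\Om$ is open. Directly from the definitions, $\beta\le1$, $\gamma\le2\beta$, the functions $r\beta(\xi,r)$ and $r\gamma(\xi,r)$ are nondecreasing in $r$, and $\gamma=0$ if $\Om$ is convex. If $\beta(\xi,r)\le1/4$, then $\Om\cap B_r(\xi)$ contains a ball of radius $r/4$. We set
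\[
J(\xi;r,s)=\int_r^s\beta(\xi,t)\,\frac{dt}t,\qquad J(\xi)=J(\xi;0,1).
\]
When $J(x_0)<\infty$ we also set
\[
[J](x_0)=\lim_{r\to0}\ \sup_{\xi\in\pa\Om\cap B_r(x_0)}J(\xi)-J(x_0)\in[0,\infty].
\]
Continuity of $J$ is always meant with values in $[0,\infty]$.

\begin{lemma}\label{lsc}
For $0<r<s$ the function $J(\cdot\,;r,s)$ is continuous on $\pa\Om$. Hence $J$ is lower semicontinuous, and it is continuous at $x_0$ if and only if $J(x_0)=\infty$ or $[J](x_0)=0$. If $J(x_0)<\infty$, then for $0<s\le1$
\begin{equation}\label{tail}
\limsup_{\xi\to x_0}J(\xi;0,s)=J(x_0;0,s)+[J](x_0).
\end{equation}
\end{lemma}

\begin{proof}
If $|\xi-\xi'|=h$, then $B_t(\xi')\subset B_{t+h}(\xi)$, so $t\beta(\xi',t)\le(t+h)\beta(\xi,t+h)+h$. Integrating against $t^{-2}dt$ and using $\beta\le1$, we get $J(\xi';r,s)\le J(\xi;r,s)+C(r)h$ for $h\le r$. The remaining assertions follow, since $J=\sup_rJ(\cdot\,;r,1)$ and $J=J(\cdot\,;0,s)+J(\cdot\,;s,1)$.
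\end{proof}

\subsection{Extension Lemma}

\begin{lemma}\label{ext}
Let $w\in C(\overline\Om\cap B_1)$ satisfy $\pp^+(D^2w)\ge-|f|$ in $\Om\cap B_1$ and $w\le\tau$ on $S$, where $\tau\ge0$. Then there is a nonnegative $U\in C(B_1)$ such that $\pp^+(D^2U)\ge0$ in $B_1$, $U=0$ outside $\Om$, and
\[
w-\tau-C\|f\|_{L^q(B_1)}\le U\le w^+\quad\text{in }\Om\cap B_1 .
\]
\end{lemma}

\begin{proof}
Take $\phi$ from (F1) with $h=|f|$, and extend $(w-\tau-\phi)^+$ by zero. The result is continuous, and it is a subsolution where it is positive. At a point where it vanishes, a smooth function touching it from above has a local minimum, and so has a nonnegative Hessian.
\end{proof}

\section{Main Theorem}\label{sec3}

We consider a bounded function $u\in C(\overline\Om\cap B_1)$ that solves $F(x,D^2u)=f$ in $\Om\cap B_1$ and equals $g$ on $S$. Our assumptions contain a small constant $\theta$.

\begin{itemize}
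\item[(A1)] $F$ is elliptic, and for some $\rho\in(0,1]$ it has $\theta$-BMO coefficients on every ball $B_r(x)$ with $x\in\Om\cap B_1$ and $r\le\rho\dist(x,\pa(\Om\cap B_1))$.

\item[(A2)] $f\in L^q$ and $\omega_f$ is uniformly Dini on $\RR^n$. Moreover $g\in C^1(\RR^n)$ and $e_g$ is uniformly Dini on $S$. In particular, $f\in L(n,1)$ and $g\in C^{1,\Dini}$ are allowed.

\item[(A3)] There is a nondecreasing function $\sigma$ with $\sigma(0+)=0$ such that
\[
\int_r^s\gamma(\xi,t)\,\frac{dt}t\le\theta\,J(\xi;r,2s)+\sigma(s)\qquad\text{for all }\xi\in S,\ 0<r<s\le\tfrac12 .
\]
\end{itemize}

\begin{theorem}\label{main_thm}
There is a universal $\theta\in(0,1)$ such that the following holds under \textup{(A1)--(A3)}. The solution $u$ belongs to $C^1(\Om\cap B_1)$, and $Du$ extends to a locally bounded function on $\overline\Om\cap B_1$ in such a way that, for every $\xi\in S$, the vector $Du(\xi)$ is a cluster value at $\xi$ of the interior gradient and
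\[
u(x)=u(\xi)+Du(\xi)\cdot(x-\xi)+o(|x-\xi|).
\]
Furthermore, let $x_0\in S$.
\begin{itemize}
\item[(a)] If $J(x_0)=\infty$, then $Du(x_0)=Dg(x_0)$ and $Du$ is continuous at $x_0$.
\item[(b)] If $J(x_0)<\infty$ and $a=|Du(x_0)-Dg(x_0)|$, then
\begin{equation}\label{jump}
c\,a\min\{1,[J](x_0)\}\le\limsup_{\Om\ni x\to x_0}|Du(x)-Du(x_0)|\le C\,a\min\{1,[J](x_0)\},
\end{equation}
where $c$ is universal and $C$ depends also on $\rho$.
\item[(c)] If $J(x_0)<\infty$, $f\le0$, $g=0$ and $u>0$ in $\Om\cap B_1$, then $Du(x_0)\ne0$.
\end{itemize}
In particular, $Du$ is continuous at $x_0$ if and only if $J$ is continuous at $x_0$ or $Du(x_0)=Dg(x_0)$. If $f\le0$, $g=0$ and $u>0$, then $Du$ and $J$ have the same points of discontinuity.
\end{theorem}

For a bounded convex domain, let $H$ be the mean curvature measure of $\pa\Om$. It equals the sum of the principal curvatures times surface measure when $\pa\Om$ is smooth, and it is weakly continuous under Hausdorff convergence of convex bodies \cite[Section 4.2]{Sc}. Its Newtonian potential is
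\[
\cU(\xi)=\int_{\pa\Om}\frac{dH(y)}{|\xi-y|^{n-2}}\quad(n\ge3),\qquad \cU(\xi)=\int_{\pa\Om}\log\frac1{|\xi-y|}\,dH(y)\quad(n=2).
\]

\begin{theorem}\label{convex_thm}
Let $\Om$ be a convex domain, scaled so that $\overline\Om\subset B_1$, and let $F$ satisfy \textup{(A1)}. The following are equivalent.
\begin{itemize}
\item[(i)] The function $\cU:\pa\Om\to(-\infty,+\infty]$ is continuous.
\item[(ii)] For all $f\in L(n,1)$ and $g\in C^{1,\Dini}(\RR^n)$, every solution of \eqref{main} belongs to $C^1(\overline\Om)$.
\item[(iii)] Some solution of \eqref{main} with $f=-1$ and $g=0$ belongs to $C^1(\overline\Om)$.
\end{itemize}
Moreover, for every solution with $f=-1$ and $g=0$, the gradient is discontinuous exactly at the points where $\cU$ is discontinuous.
\end{theorem}

When $\beta$ is uniformly Dini we also have a quantitative statement.

\begin{theorem}\label{modulus_thm}
Assume \textup{(A1)} and \textup{(A2)}, and let $\beta$ be uniformly Dini on $S$. Put $A=\sup|u|+\sup_{B_1}|g|+K_f(1)+K_g(1)$. Then for $x,x'\in\Om\cap B_{1/2}$ and $t=|x-x'|$,
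\[
|Du(x)-Du(x')|\le C\,W(t),\qquad W(t)=A\big(t^\alpha+K_\beta(t)\big)+K_f(t)+K_g(t).
\]
The constant depends on universal constants, on $\rho$, and on the rate at which $\sup_SJ(\cdot\,;0,s)\to0$.
\end{theorem}

\begin{remark}
Assumption (A3) holds whenever $\gamma$ is uniformly Dini. Besides convex domains, this covers the following sets.
\begin{enumerate}
\item Sets for which $\beta$ is uniformly Dini; here $J$ is finite and continuous. If $\Om=\{x_n>\varphi(x')\}$, then $\beta(\xi,r)\le2e_\varphi(\xi',r)$. So $\varphi\in C^{1,\Dini}$ is enough, and Theorem \ref{thmAB} follows. It is also enough that $\varphi\in B^1_{\infty,1}$ or, for $n\ge3$, that $D^2\varphi\in L(n-1,1)$. In the last case, the Sobolev inequality bounds $e_\varphi$ by $Cr(\fint|D^2\varphi|^p)^{1/p}$ for $(n-1)/2<p<n-1$.
\item Lipschitz epigraphs with a uniform exterior Dini condition, that is, with a Dini modulus $\omega_0$ such that each $\zeta\in\pa\Om$ has a unit vector $\nu$ with $(x-\zeta)\cdot\nu\ge-|x-\zeta|\,\omega_0(|x-\zeta|)$ on $\Om$. Every point of the complement lies below a boundary point, at which $\nu\cdot e_n\ge0$. Hence $\gamma(\xi,r)\le C\omega_0(Cr)$.
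\item Finite intersections of sets $\Om_i$ with $\gamma_i$ uniformly Dini on $\pa\Om_i$. Indeed $\gamma(\xi,r)\le2\max_i\gamma_i(\xi_i,2r)$, where $\xi_i\in\pa\Om_i$ is nearest to $\xi$.
\end{enumerate}
In general (A3) does not require $\gamma$ to be summable.
\end{remark}

\begin{remark}
In a convex polytope, $\cU$ is infinite on the faces of codimension at least two and continuous elsewhere, so all solutions are $C^1$ up to the boundary. In a convex planar domain with a dense set of corners, $\cU$ is infinite on a dense set and, by Fubini's theorem, finite almost everywhere. The gradient of the solution with $f=-1$, $g=0$ is then discontinuous at almost every boundary point. On the other hand, a lower semicontinuous function is continuous on a dense $G_\delta$ set. So under (A1)--(A3) there is a dense $G_\delta$ subset of $S$, depending only on $\Om$, at whose points the gradient of every solution is continuous.
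\end{remark}

\begin{remark}\label{limits}
Assumption (A3) cannot be dropped. In a planar sector of opening $\vartheta\in(\pi,2\pi)$ the function $J$ is continuous, but the harmonic function $\operatorname{Im}z^{\pi/\vartheta}$ has an unbounded gradient. Finding a geometric criterion for all open sets is not attempted here.
\end{remark}

\section{Some useful Lemmas}\label{sec4}

In this section we use only (A2), (A3) and the fact that $u\in\cS(f)$. The coefficients of $F$ play no role.

\subsection{Reductions}
Estimates in $B_r(\xi)$ are obtained from estimates in $B_1$ by passing to $r^{-1}(u-\ell)(\xi+rx)$. The new right-hand side $rf(\xi+rx)$ has $L^q(B_1)$ norm $|B_1|^{1/q}\omega_f(\xi,r)$. The numbers $\beta$ and $\gamma$ are invariant under this scaling. The class $\cS$ is also invariant under rotations.

\subsection{Compactness Lemma}

\begin{lemma}\label{compact}
There is a universal $C_0$ such that for every $\eta\in(0,1/4)$ there is $\delta\in(0,1/4)$ with the following property. Let $0\in\pa\Om$ and $\beta(0,1)\le\delta$. Let $w\in C(\overline\Om\cap B_1)$ belong to $\cS(f)$ in $\Om\cap B_1$, with $|w|\le\tau$ on $S$. Then
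\[
\inf_\ell\sup_{\Om\cap B_\eta}|w-\ell|\le C_0\eta^{1+\alpha_1}\Big(\sup_{\Om\cap B_1}|w|+\delta^{-1}\big(\tau+\|f\|_{L^q(B_1)}\big)\Big).
\]
\end{lemma}

\begin{proof}
After dividing by the expression in parentheses, we may assume $|w|\le1$ and $\tau,\|f\|_{L^q}\le\delta$. We may also assume that \eqref{flatness} holds with $\nu=e_n$ and $b=\delta$. The extensions of $\pm w$ given by Lemma \ref{ext} vanish for $x_n\le-\delta$. For small $\delta$, (F4) therefore gives
\begin{equation}\label{small}
|w|\le C(|x_n|+\delta)\quad\text{in }\Om\cap B_{3/4}.
\end{equation}
Suppose that the assertion fails for $\Om_j,w_j,f_j$ with $\delta_j\to0$. By (F2), a subsequence of $w_j$ converges locally uniformly in $B_1^+$ to a function $v$. By (F1) and the stability of viscosity inequalities, $v\in\cS(0)$. By \eqref{small}, $|v|\le Cx_n$ in $B_{3/4}^+$. Hence (F3) gives $|v-ax_n|\le C'\eta^{1+\alpha_1}$ in $B_\eta^+$, with $C'$ universal. Using \eqref{small} near $\{x_n=0\}$ and uniform convergence away from it, we obtain
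\[
\limsup_j\sup_{\Om_j\cap B_\eta}|w_j-ax_n|\le C'\eta^{1+\alpha_1}.
\]
This is a contradiction if $C_0=2C'$.
\end{proof}

\subsection{Boundary approximation by affine functions}

\begin{proposition}\label{flat}
There is a universal $\delta_0\in(0,1)$ with the following property. Let $\xi\in S$, $B_{2R}(\xi)\subset B_1$ and $J(\xi;0,2R)\le\delta_0$. Then there is a unique vector $Du(\xi)$ such that
\[
\cR(\xi,t):=\frac1t\sup_{x\in\Om\cap B_t(\xi)}|u(x)-u(\xi)-Du(\xi)\cdot(x-\xi)|\to0\quad\text{as }t\to0 .
\]
Given affine functions $\ell$ and $m$, put $a=|D\ell-Dm|$ and
\[
E=\frac1R\sup_{\Om\cap B_R(\xi)}|u-\ell|+\frac1R\sup_{B_R(\xi)}|g-m|+\int_0^{2R}\omega(\xi,s)\,\frac{ds}s .
\]
Then for $0<t\le R$,
\begin{align}
|Du(\xi)-D\ell|+\cR(\xi,t)&\le C\big(E+aJ(\xi;0,2R)\big),\label{flat1}\\
\cR(\xi,t)&\le C(t/R)^\alpha E+C\int_0^{2R}\min\{1,(t/s)^\alpha\}\big((a+E)\beta+\omega\big)(\xi,s)\,\frac{ds}s.\label{flat2}
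\end{align}
\end{proposition}

\begin{proof}
Take $\xi=0$. Fix $\eta\in(0,1/4)$ with $4C_0\eta^{\alpha_1}\le\eta^\alpha$, and let $\delta$ be given by Lemma \ref{compact}. Put $r_k=\eta^kR$, $\beta_k=\beta(0,r_k)$, $e_k=e_g(0,r_k)$ and $\omega_k=\omega(0,r_k)$. By \eqref{doubling}, $\sum\omega_k\le3E$ and $\sum\beta_k\le3\delta_0$. We require $3\delta_0\le\delta$.

Let $\ell_k$ be a best uniform affine approximation of $u$ on $\Om\cap B_{r_k}$, and call its error $E_kr_k$. Let $m_k$ be a best uniform affine approximation of $g$ on $B_{r_k}$. Put $a_k=|D\ell_k-Dm_k|$. Since $\Om\cap B_{r_k}$ contains a ball of radius $r_k/4$, we have $E_0\le E$ and
\begin{equation}\label{slopes}
|D\ell_0-D\ell|+|Dm_0-Dm|\le CE,\qquad |D\ell_{k+1}-D\ell_k|\le CE_k,\qquad |Dm_{k+1}-Dm_k|\le Ce_k .
\end{equation}

Fix $k$. Let $\nu$ realize $\beta_k$, and let $\pi$ be the orthogonal projection onto $\nu^\perp$. Define
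\[
\ell'=(m_k-\ell_k)\circ\pi,\qquad w=u-\ell_k-\ell',\qquad \tau=e_k+a_k\beta_k .
\]
On $\pa\Om\cap B_{r_k}$ we have $|x\cdot\nu|\le\beta_kr_k$ and $u=g$. On this set, therefore, $|w|\le\tau r_k$ and $|\ell'|\le(E_k+\tau)r_k$. By \eqref{flatness}, the projection of this set contains $\nu^\perp\cap B_{r_k/2}$. As $\ell'$ is affine and $\ell'=\ell'\circ\pi$, it follows that $|\ell'|\le3(E_k+\tau)r_k$ in $B_{r_k}$. Thus $|w|\le4(E_k+\tau)r_k$ in $\Om\cap B_{r_k}$, and Lemma \ref{compact} gives
\begin{equation}\label{rec_flat}
E_{k+1}\le\eta^\alpha E_k+C(\omega_k+a_k\beta_k).
\end{equation}

Summing \eqref{rec_flat} and using \eqref{slopes}, we find
\[
a_k\le a+CE+C\sum_{j<k}(E_j+e_j)\le C(a+E)+C\delta_0\max_{j<k}a_j .
\]
If $\delta_0$ is small, induction gives $a_k\le C(a+E)$ for all $k$. Lemma \ref{seq}, applied to \eqref{rec_flat}, now bounds $\sum_{j\ge k}E_j$ by the right-hand side of \eqref{flat2} at $t=r_k$. In particular $\sum_jE_j\le C(E+aJ(0;0,2R))$. By \eqref{slopes}, $D\ell_k$ converges to a vector $Du(0)$ with $|Du(0)-D\ell_k|\le C\sum_{j\ge k}E_j$. Since $|u(0)-\ell_k(0)|\le E_kr_k$, we get $\cR(0,r_k)\le C\sum_{j\ge k}E_j$. This proves \eqref{flat1} and \eqref{flat2}, intermediate values of $t$ costing a factor $1/\eta$. The vector is unique because $\Om\cap B_{r_k}$ contains a ball of radius $r_k/4$.
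\end{proof}

The proposition applies, with $R$ small, at each $\xi\in S$ where $J(\xi)<\infty$, and it defines $Du(\xi)$ there. For every $\xi\in S$ we put
\[
N(\xi,t)=\frac1t\sup_{\Om\cap B_t(\xi)}|u-g| .
\]
If $J(\xi)<\infty$, then $\beta(\xi,t)\to0$, so that $\Om\cap B_t(\xi)$ contains a half ball up to a strip of width $o(t)$. The supremum of $|p\cdot x|$ over any half of $B_t$ is $|p|t$. Consequently
\begin{equation}\label{Nlimit}
\lim_{t\to0}N(\xi,t)=|Du(\xi)-Dg(\xi)|\qquad\text{if }J(\xi)<\infty .
\end{equation}

Next we give a version of the Hopf lemma (compare \cite{LXZ}).

\begin{lemma}\label{hopf}
Let $\xi\in S$ and $J(\xi)<\infty$. If $g=0$, and $u>0$ and $\pp^-(D^2u)\le0$ in $\Om\cap B_1$, then $Du(\xi)\neq0$.
\end{lemma}

\begin{proof}
Take $\xi=0$ and $r_k=4^{-k}R$, with $R$ so small that the sum of the numbers $\beta_k=\beta(0,r_k)$ is small. Let $\nu_k$ realize $\beta_k$, and put $h_k(x)=x\cdot\nu_k-\beta_kr_k$. Then $D_k=\{h_k>0\}\cap B_{r_k}$ is contained in $\Om$.

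Let $x\in B_{r_{k+1}}$ be a nonnegative multiple of $\nu_k-\nu_{k+1}$. Then
\[
x\cdot\nu_k=-x\cdot\nu_{k+1}=\tfrac12|x|\,|\nu_k-\nu_{k+1}| .
\]
By \eqref{flatness}, this number is at most $\beta_kr_k$ if $x\notin\Om$, and at most $\beta_{k+1}r_{k+1}$ if $x\in\Om$. Hence $|\nu_k-\nu_{k+1}|\le C(\beta_k+\beta_{k+1})$.

By (F5), $u\ge a_0h_0$ in $D_0\cap B_{r_0/2}$ for some $a_0>0$. Suppose that $u\ge a_kh_k$ in $D_k\cap B_{r_k/2}$, with $a_k>0$. Then the subsolution $a_kh_{k+1}-u$ is at most $Ca_k(\beta_k+\beta_{k+1})r_k$ in $D_{k+1}$, and it is nonpositive on the flat boundary of $D_{k+1}$. By (F4), $u\ge a_{k+1}h_{k+1}$ in $D_{k+1}\cap B_{r_{k+1}/2}$, where
\[
a_{k+1}=a_k\big(1-C(\beta_k+\beta_{k+1})\big).
\]
Thus $\inf_ka_k>0$, and $u(r_k\nu_k/4)/r_k$ is bounded away from zero.
\end{proof}

\subsection{Boundary approximation by the distance function}
From now on $\kappa=1/100$.

\begin{lemma}\label{gain}
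There are universal constants $c_1\in(0,1)$ and $C_1\ge1$ with the following property. Let $0\in\pa\Om$ and $\gamma:=\gamma(0,1)\le\kappa$. Let $w\in C(\overline\Om\cap B_1)$ satisfy $\pp^+(D^2w)\ge-|f|$ in $\Om\cap B_1$, and suppose that
\[
w\le ad+E\ \text{ in }\Om\cap B_1,\qquad w\le\tau\ \text{ on }S,
\]
where $a,E,\tau\ge0$. Then, with $\mu=(\kappa\beta(0,\kappa)-\gamma)^+$,
\[
w\le(a+C_1E)(1-c_1\mu)(d+\gamma)+\tau+C\|f\|_{L^q(B_1)}\quad\text{in }\Om\cap B_\kappa .
\]
\end{lemma}

\begin{proof}
Let $U$ be given by Lemma \ref{ext}, so that $U\le ad+E$ in $B_1$. It suffices to prove that $U\le(a+C_1E)(1-c_1\mu)(d+\gamma)$ in $\Om\cap B_\kappa$.

\emph{Step 1: a bound for each approximate supporting plane.} For $\zeta\in B_{2\kappa}\setminus\Om$, let $\nu_\zeta$ be as in Definition \ref{def_geo} and put
\[
h_\zeta(x)=(x-\zeta)\cdot\nu_\zeta+\gamma .
\]
Then $h_\zeta>0$ in $\Om\cap B_1$, and $0\le h_\zeta(0)\le3\kappa$. The projection of a point of $\Om\cap B_{1/3}$ onto $\{h_\zeta=0\}$ lies in $B_1\setminus\Om$. Hence $d\le h_\zeta^+$ in $B_{1/3}$.

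Let $o_\zeta$ be the projection of $0$ onto $\{h_\zeta=0\}$, so that $|o_\zeta|\le3\kappa$. In the half ball $B_{1/4}(o_\zeta)\cap\{h_\zeta>0\}\subset B_{1/3}$, the subsolution $U-ah_\zeta$ is at most $E$, and it vanishes on the flat boundary. By (F4), it is at most $C_1Eh_\zeta$ in $B_{1/5}(o_\zeta)\cap\{h_\zeta>0\}$. Since $B_{1/6}\subset B_{1/5}(o_\zeta)$, and $U=0$ where $h_\zeta\le0$, we have
\begin{equation}\label{planes}
U\le\bar a\,h_\zeta^+\quad\text{in }B_{1/6}\quad\text{for every }\zeta\in B_{2\kappa}\setminus\Om,\qquad\text{where }\bar a=a+C_1E .
\end{equation}

\emph{Step 2: a second plane.} Fix $x\in\Om\cap B_\kappa$, and let $\zeta\in B_{2\kappa}$ be a nearest boundary point. Write $h=h_\zeta$, $\nu=\nu_\zeta$ and $o=o_\zeta$. Then $0<h(x)\le d(x)+\gamma$. If $\mu=0$, we are done by \eqref{planes}. Assume $\mu>0$.

Let $\zeta'$ maximize $h$ over $\overline{B_\kappa}\setminus\Om$, and put $M=h(\zeta')\ge h(0)\ge0$. If $y\in B_\kappa$ and $y\cdot\nu>M$, then $h(y)>M$, so $y\in\Om$. If $y\in\Om\cap B_\kappa$, then $y\cdot\nu>-h(0)\ge-M$. By the definition of $\beta$, this means that $M\ge\kappa\beta(0,\kappa)$.

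Put $h'=h_{\zeta'}$ and $y_1=\zeta'+3\kappa\nu$. Since $h'(\zeta')=\gamma$,
\[
(h-h')(y_1)=M-\gamma+3\kappa(1-\nu\cdot\nu_{\zeta'})\ge\mu .
\]
The affine function $h-h'$ is therefore at least $\mu$ on one half of $B_{2\kappa}(y_1)$. This half contains a ball $B'$ of radius $\kappa$. On $B_{2\kappa}(y_1)$ we also have $h\ge M+\kappa\ge\mu$.

\emph{Step 3: the gain.} Let $Z=\bar ah-U$, so that $\pp^-(D^2Z)\le0$. By \eqref{planes}, $Z\ge0$ in the half ball $B_{13\kappa}(o)\cap\{h>0\}\subset B_{1/6}$. Applying \eqref{planes} with $\zeta'$ in place of $\zeta$, we get
\[
Z\ge\bar a\big(h-(h')^+\big)=\bar a\min\{h,h-h'\}\ge\bar a\mu\quad\text{on }B'.
\]
Both $B'$ and $x$ lie in $B_{9\kappa}(o)\cap\{h>0\}$. Thus (F5) gives $Z(x)\ge c_1\bar a\mu h(x)$, that is,
\[
U(x)\le\bar a(1-c_1\mu)h(x)\le\bar a(1-c_1\mu)(d(x)+\gamma).\qedhere
\]
\end{proof}

\begin{proposition}\label{decay}
Let \textup{(A3)} hold with $\theta$ universally small. Let $\xi\in S$, $B_{4R}(\xi)\subset B_1$, $\sigma(2R)\le\theta$ and $r_k=\kappa^kR$. Suppose that $|u-g|\le ad+ER$ in $\Om\cap B_R(\xi)$, where $a,E\ge0$. Then for all $k\ge0$,
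\begin{equation}\label{decay_est}
\begin{aligned}
N(\xi,r_k)\le{}&(a+CE)\exp\Big(-cJ(\xi;r_k,R)+CJ(\xi;\kappa R,4R)+C\sigma(2R)\Big)\\
&+C\sum_{i<k}\omega(\xi,r_i)\,e^{-cJ(\xi;r_k,r_{i+1})}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We omit $\xi$ from the notation, and write $\beta_k,\gamma_k,e_k,\omega_k$ for the values of $\beta,\gamma,e_g,\omega$ at $r_k$. By \eqref{doubling} and (A3), $\gamma_k\le3(\theta\log4+\theta)\le\kappa$ if $\theta$ is small.

We construct numbers $a_k,E_k\ge0$, starting with $a_0=a$ and $E_0=E$, such that
\[
|u-g|\le a_kd+E_kr_k\quad\text{in }\Om\cap B_{r_k}(\xi).
\]
Suppose that this holds for some $k$, and let $m_k$ be a best affine approximation of $g$ on $B_{r_k}(\xi)$. Then $|u-m_k|\le a_kd+(E_k+e_k)r_k$ in $\Om\cap B_{r_k}(\xi)$, and $|u-m_k|\le e_kr_k$ on $\pa\Om\cap B_{r_k}(\xi)$. Lemma \ref{gain}, applied after rescaling to $\pm(u-m_k)$, gives the next inequality with
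\[
a_{k+1}=\big(a_k+C_1(E_k+e_k)\big)\big(1-c_1(\kappa\beta_{k+1}-\gamma_k)^+\big),\qquad E_{k+1}=C(a_{k+1}\gamma_k+\omega_k).
\]
Put $b_k=a_k+C_1E_k$. Since $d\le r_k$ in $B_{r_k}(\xi)$, we obtain
\begin{equation}\label{rec_decay}
N(\xi,r_k)\le b_k,\qquad b_{k+1}\le\exp(C_2\gamma_k-c_2\beta_{k+1})\,b_k+C\omega_k,
\end{equation}
with universal $c_2,C_2$.

Let $0\le i<k$. By \eqref{doubling} and (A3),
\[
\sum_{j=i}^{k-1}\gamma_j\le3\int_{r_k}^{2r_i}\gamma\,\frac{dt}t\le3\theta J(r_k,r_i)+3\theta J(r_i,4r_i)+3\sigma(2R).
\]
Because $t\beta(t)$ is nondecreasing, $\beta_j\ge\kappa J(r_{j+1},r_j)$. Hence
\begin{equation}\label{beta_sum}
\sum_{j=i}^{k-1}\beta_{j+1}\ge\kappa J(r_{k+1},r_{i+1})\ge\kappa J(r_k,r_i)-\kappa J(r_{i+1},r_i).
\end{equation}
We require $3C_2\theta\le c_2\kappa/2$. Then
\[
\sum_{j=i}^{k-1}(C_2\gamma_j-c_2\beta_{j+1})\le-cJ(r_k,r_i)+CJ(r_{i+1},4r_i)+C\sigma(2R).
\]
The last two terms are bounded by a universal constant, since $\beta\le1$. Iteration of \eqref{rec_decay} now gives \eqref{decay_est}.
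\end{proof}

\section{Proof of the Main Theorem}\label{sec5}

We first need the interior result of \cite{DKM} in a scale invariant form. Since (A1) is slightly weaker than the assumption made there, we include the compactness proof, following \cite{Ca,AB}.

\begin{proposition}\label{interior}
Assume \textup{(A1)} and \textup{(A2)}, with $\theta$ universally small. Then $u\in C^1(\Om\cap B_1)$. If $x\in\Om\cap B_1$, $R\le\frac\rho2\dist(x,\pa(\Om\cap B_1))$ and $t=|x'-x|\le R/4$, then for every affine $\ell$,
\begin{align}
|Du(x)-D\ell|&\le C\Big(\frac1R\sup_{B_R(x)}|u-\ell|+K_f(R)\Big),\label{int1}\\
|Du(x')-Du(x)|&\le C\big((t/R)^\alpha e_u(x,R)+K_f(t)\big).\label{int2}
\end{align}
\end{proposition}

\begin{proof}
We claim that there are universal $\eta\in(0,1/4)$ and $\theta$ such that
\begin{equation}\label{rec_int}
e_u(y,\eta r)\le\eta^\alpha e_u(y,r)+\theta^{-1}\omega_f(y,r)
\end{equation}
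whenever $F$ has $\theta$-BMO coefficients on $B_r(y)$. The BMO condition is preserved when we rescale, subtract an affine function from $u$, and divide $u$ by a constant. So it suffices to prove that $e_u(0,\eta)\le\eta^\alpha$ when the ball is $B_1$, $|u|\le1$ and $\omega_f(0,1)\le\theta$.

Suppose that this fails for $u_j,F_j,f_j$, with comparison operators $G_j$ and $\theta_j\to0$. Along a subsequence, $u_j\to v$ and $G_j\to G$ locally uniformly. For each $M$, the bounded functions $F_j(\cdot,M)$ converge to $G(M)$ in $L^1$, and hence in $L^q$. Suppose that $v-P$ has a strict local maximum for some quadratic polynomial $P$ with $G(D^2P)<0$. Then
\[
\pp^+(D^2(u_j-P))\ge-h_j,\qquad h_j=|f_j|+|F_j(\cdot,D^2P)-G(D^2P)|\to0\quad\text{in }L^q .
\]
By (F1), there are $\phi_j\to0$ uniformly such that $u_j-P-\phi_j$ obeys the maximum principle. For large $j$ this contradicts the strict maximum. Arguing symmetrically for minima, we conclude that $G(D^2v)=0$. By (F3), $e_v(0,\eta)\le C\eta^{\alpha_1}$. This is a contradiction once $\eta$ is fixed so that $C\eta^{\alpha_1}<\eta^\alpha$, and the claim follows.

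Every ball contained in $B_R(x)$ is covered by (A1). For $y\in B_{R/2}(x)$, apply Lemma \ref{seq} to $E_k=e_u(y,\eta^kR/2)$, noting that $E_0\le2e_u(x,R)$. The slopes of consecutive best affine approximations differ by at most $CE_k$. Hence $u$ is differentiable at $y$, and
\[
\frac1s\sup_{z\in B_s(y)}|u(z)-u(y)-Du(y)\cdot(z-y)|\le C\big((s/R)^\alpha e_u(x,R)+K_f(s)\big),\qquad s\le R/2 .
\]
Taking $y=x$ and $s=R/2$ gives \eqref{int1}. Comparing the expansions at $x'$ and $x$ on $B_t(x')\subset B_{2t}(x)$ gives \eqref{int2}, and with it the continuity of $Du$.
\end{proof}

We now fix $\theta$ so that Propositions \ref{decay} and \ref{interior} both hold. In the rest of the paper $C$ may depend on $\rho$.

\subsection{Proof of Theorem \ref{main_thm}}
Let $x_0\in S$. We write $\ve(R)$ for any quantity that tends to zero with $R$ and is independent of the points $x,\xi$ and of the index $k$ below.

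Let $x\in\Om$ be close to $x_0$, let $d=d(x)$, and let $\xi\in S$ be a nearest boundary point. Then $B_{\rho d/2}(x)\subset\Om\cap B_{2d}(\xi)$. We apply \eqref{int1}, taking for $\ell$ the first order Taylor polynomial of $g$ or of $u$ at $\xi$. This gives
\begin{align}
|Du(x)-Dg(\xi)|&\le CN(\xi,2d)+\ve(d),\label{glue1}\\
|Du(x)-Du(\xi)|&\le C\big(\cR(\xi,2d)+K_f(d)\big)\qquad\text{if }J(\xi)<\infty .\label{glue2}
\end{align}
We also note that $N(\xi,t)\le\kappa^{-1}N(\xi,r)$ for $\kappa r\le t\le r$.

\emph{Step 1: boundedness and part} (a). Fix a small $R$. Apply Proposition \ref{decay} at the points $\xi\in S\cap B_R(x_0)$, with $a=0$ and $E=R^{-1}\sup|u-g|$. It shows that $N(\xi,t)$ is bounded for $t\le R$. By \eqref{glue1}, $Du$ is bounded near $x_0$.

Suppose that $J(x_0)=\infty$. By Lemma \ref{lsc}, for each fixed $i$ we have $J(\xi;r_k,r_i)\to\infty$ as $(\xi,k)\to(x_0,\infty)$. So each individual term on the right of \eqref{decay_est} tends to zero. The terms with $i\ge i_0$ add up to at most $C\int_0^{2r_{i_0}}\omega(\xi,s)\,ds/s$, which is uniformly small for large $i_0$ by (A2). Hence
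\[
N(\xi,t)\to0\quad\text{as }(\xi,t)\to(x_0,0).
\]
In particular $u-g=o(|x-x_0|)$, and we define $Du(x_0)=Dg(x_0)$. By \eqref{glue1}, $Du(x)\to Dg(x_0)$ as $x\to x_0$ in $\Om$.

If $J(x_0)<\infty$, then $Du(x_0)$ and the expansion of $u$ are given by Proposition \ref{flat}. For small $t$, the set $\Om\cap B_t(x_0)$ contains a ball of radius $t/4$. By \eqref{int1}, the gradient at its centre tends to $Du(x_0)$ as $t\to0$.

Thus every boundary value of $Du$ is a cluster value of the interior gradient. It follows that the extended gradient is locally bounded, that (a) holds, and that the upper limit in \eqref{jump} is unchanged if $x$ ranges over $\overline\Om$.

\emph{Step 2: the lower bound in} (b). Let $J(x_0)<\infty$. Put $j=[J](x_0)$ and $p=Du(x_0)-Dg(x_0)$, so that $a=|p|$. On $\overline\Om$ we have $u-g=p\cdot(x-x_0)+o(|x-x_0|)$. Subtract this expansion at a boundary point nearest to $x$, where $u-g$ vanishes, from the expansion at $x$. We obtain
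\[
|u-g|\le ad+\ve(R)R\quad\text{in }\Om\cap B_{2R}(x_0).
\]
By Lemma \ref{lsc}, $J(\xi;\kappa R,4R)\to J(x_0;\kappa R,4R)=\ve(R)$ as $\xi\to x_0$. Hence, for each small $R$ and all $\xi\in S$ sufficiently close to $x_0$, Proposition \ref{decay} gives
\begin{equation}\label{key}
N(\xi,\kappa^kR)\le a\,e^{-cJ(\xi;\kappa^kR,R)}+\ve(R)\qquad\text{for all }k .
\end{equation}
Letting $k\to\infty$ and using \eqref{Nlimit}, we find
\[
|Du(\xi)-Dg(\xi)|\le a\,e^{-cJ(\xi;0,R)}+\ve(R).
\]
This also holds if $J(\xi)=\infty$, because the left-hand side then vanishes. By \eqref{tail}, $\limsup_{\xi\to x_0}J(\xi;0,R)\ge j$. Letting $R\to0$, we conclude that
\[
\liminf_{\xi\to x_0}|Du(\xi)-Dg(\xi)|\le a\,e^{-cj}.
\]
Since $Dg$ is continuous and $|Du(x_0)-Dg(x_0)|=a$, it follows that
\[
\limsup_{\xi\to x_0}|Du(\xi)-Du(x_0)|\ge a(1-e^{-cj})\ge c\,a\min\{1,j\}.
\]

\emph{Step 3: the upper bound in} (b). By \eqref{key} and \eqref{glue1}, $\limsup_{x\to x_0}|Du(x)-Dg(x_0)|\le Ca$. This proves the upper bound if $j\ge\delta_0/2$.

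Let $j<\delta_0/2$. By \eqref{tail}, for each small $R$ and all $\xi\in S$ sufficiently close to $x_0$,
\[
J(\xi;0,2R)\le j+\ve(R)\le\delta_0 .
\]
Apply Proposition \ref{flat} at $\xi$, with $\ell$ and $m$ the first order Taylor polynomials of $u$ and $g$ at $x_0$. Then $|D\ell-Dm|=a$ and $E=\ve(R)$. So \eqref{flat1} gives
\[
|Du(\xi)-Du(x_0)|+\cR(\xi,t)\le Caj+\ve(R)\qquad\text{for }t\le R .
\]
Together with \eqref{glue2}, this yields $\limsup_{x\to x_0}|Du(x)-Du(x_0)|\le Caj+\ve(R)$. Now let $R\to0$.

\emph{Step 4: conclusion.} If $f\le0$, then $\pp^-(D^2u)\le0$, so (c) is Lemma \ref{hopf}. The last two assertions of the theorem follow from (a), (b), (c) and Lemma \ref{lsc}. \qed

\begin{remark}
Assumption (A1) served only to control the gradient in the interior. For any $u\in\cS(f)$, and so for arbitrary measurable coefficients, the same proof gives the expansion at the boundary points, and it gives \eqref{jump} with the upper limit taken along $S$.
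\end{remark}

\subsection{Proof of Theorem \ref{convex_thm}}

\begin{lemma}\label{potential}
For a bounded convex domain, $J$ and $\cU$ have the same points of discontinuity.
\end{lemma}

\begin{proof}
Put $V(\xi,s)=\int_0^st^{1-n}H(B_t(\xi))\,dt$. By Fubini's theorem, for a suitable $c_n>0$ the function $\cU-c_nV(\cdot,s)$ is the potential of $H$ with $|\xi-y|$ replaced by $\max\{s,|\xi-y|\}$. It is therefore finite and continuous. As in Lemma \ref{lsc}, it follows that $\cU$ is continuous at $x_0$ if and only if either $V(x_0,s)=\infty$, or $\lim_{s\to0}\limsup_{\xi\to x_0}V(\xi,s)=0$. So it suffices to prove that
\begin{equation}\label{compare}
J(\xi;0,s)\le CV(\xi,Cs),\qquad V(\xi,s)\le CJ(\xi;0,Cs)
\end{equation}
for $\xi$ near $x_0$ and small $s$. In this proof the constants may depend on $\Om$.

Near $x_0$, write $\Om=\{x_n>\varphi(x')\}$ with $\varphi$ convex and $L$-Lipschitz. Let $\mathfrak m$ be the measure $\Delta\varphi$, and let $B_t'$ be the ball of radius $t$ about $\xi'$ in $\RR^{n-1}$. If $\varphi$ is smooth, the projection of $H$ to $\RR^{n-1}$ has the density
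\[
\Delta\varphi-\frac{D^2\varphi\,D\varphi\cdot D\varphi}{1+|D\varphi|^2},
\]
which lies between $\Delta\varphi/(1+L^2)$ and $\Delta\varphi$. By approximation with smooth convex bodies, the projection of $H$ is comparable to $\mathfrak m$ in general. Thus $c\,H(B_t(\xi))\le\mathfrak m(B_t')\le C\,H(B_{Ct}(\xi))$.

Let $\ell$ support $\varphi$ at $\xi'$. The function $\psi=\varphi-\ell$ is nonnegative and subharmonic, and it vanishes at $\xi'$. The mean value inequality and Jensen's formula give
\[
r\beta(\xi,r)\le\sup_{B_r'}\psi\le C\fint_{\pa B_{2r}'}\psi=C\int_0^{2r}t^{2-n}\,\mathfrak m(B_t')\,dt .
\]
Integration against $r^{-2}dr$ proves the first inequality in \eqref{compare}.

For the second, the graph of $\varphi$ over $B_{2r}'$ lies in $B_{Cr}(\xi)$, and hence in a slab $|(x-\xi)\cdot\nu|\le br$ with $b=C\beta(\xi,Cr)$. Moving a horizontal distance $r$ in the direction of $\nu'$ shows that $|\nu'|\le b+L|\nu_n|$. If $b\le1/2$, this gives $|\nu_n|\ge c$, and so $|\varphi-\ell|\le Cbr$ on $B_{2r}'$ for some affine $\ell$. If $b>1/2$, the same bound holds with $\ell$ constant. Testing $\mathfrak m=\Delta(\varphi-\ell)$ with a cutoff function, we get $\mathfrak m(B_r')\le Cr^{n-2}\beta(\xi,Cr)$. The second inequality in \eqref{compare} follows.
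\end{proof}

Since $\gamma=0$, assumption (A3) holds. So (i) implies (ii) by Lemma \ref{potential} and Theorem \ref{main_thm}. A solution with $f=-1$ and $g=0$ exists by \cite{CKLS}, because $\Om$ satisfies a uniform exterior cone condition. Hence (ii) implies (iii). Any such solution is positive: by the definition of a supersolution, applied to a constant test function, it has no interior local minimum. By Theorem \ref{main_thm} and Lemma \ref{potential}, its gradient is discontinuous exactly where $\cU$ is. In particular, (iii) implies (i). \qed

\subsection{Proof of Theorem \ref{modulus_thm}}
Fix $R\le1/16$ such that $J(\xi;0,2R)\le\delta_0$ for all $\xi\in S$, and let the constants depend on $R$. The function $W$ is nondecreasing, $W(t)/t^\alpha$ is nonincreasing, and $At^\alpha\le W(t)\le CA$ for $t\le1$. Proposition \ref{flat} with $\ell=m=0$ gives
\[
|Du(\xi)|\le CA,\qquad \cR(\xi,t)\le CW(t)\qquad(\xi\in S\cap B_{3/4},\ t\le R).
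\]
Let $\xi,\xi'\in S\cap B_{3/4}$ and $s=|\xi-\xi'|\le R/2$. Comparing the two expansions on a ball of radius $s/4$ contained in $\Om\cap B_s(\xi')\subset B_{2s}(\xi)$, we get
\begin{equation}\label{bdry_mod}
|Du(\xi)-Du(\xi')|\le CW(|\xi-\xi'|).
\end{equation}

For $x\in\Om\cap B_{1/2}$ put $\bar d=\min\{d(x),R/2\}$. If $d(x)\le R/2$ and $\xi$ is a nearest boundary point, then the bound on $\cR$ and \eqref{int1} give
\begin{equation}\label{near}
|Du(x)-Du(\xi)|+e_u(x,\rho\bar d/2)\le CW(\bar d).
\end{equation}
If $d(x)>R/2$, then \eqref{int1} gives $|Du(x)|+e_u(x,\rho\bar d/2)\le CA\le CW(\bar d)$. In both cases $|Du(x)|\le CA$. We may therefore assume that $t=|x-x'|<\rho R/64$.

\emph{Case $t\le\rho\bar d/8$.} By \eqref{int2},
\[
|Du(x)-Du(x')|\le C(t/\bar d)^\alpha W(\bar d)+CK_f(t)\le CW(t).
\]

\emph{Case $t>\rho\bar d/8$.} Then $\bar d<R/8$, so $d(x)=\bar d$. If $\xi,\xi'$ are boundary points nearest to $x,x'$, then $d(x)$, $d(x')$ and $|\xi-\xi'|$ are all at most $18t/\rho<R/2$. The estimate follows from \eqref{bdry_mod} and from \eqref{near} at $x$ and $x'$. \qed

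\begin{remark}
The contribution of the small scales to $K_\beta$ is needed in every convex domain. Let $\Om$ be convex, $f=g=0$ and $B_{4R}(\xi)\subset B_1$, and put $a=\sup_{\Om\cap B_{2R}(\xi)}|Du|$. Then $|u|\le ad$ in $\Om\cap B_R(\xi)$. If $J(\xi)<\infty$, then \eqref{rec_decay} with $\gamma_k=\omega_k=0$, together with \eqref{beta_sum} and \eqref{Nlimit}, gives $|Du(\xi)|\le a\,e^{-cJ(\xi;0,\kappa R)}$. Hence
\[
\sup_{x\in\Om\cap B_{2R}(\xi)}|Du(x)-Du(\xi)|\ge c\,|Du(\xi)|\int_0^{\kappa R}\beta(\xi,r)\,\frac{dr}r .
\]
\end{remark}

\end{document}
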